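# Near-Optimal Latency on Every Outcome for Dynamic Quantum Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

In a dynamic quantum circuit, qubits stand idle while a controller decides branches, one at a time. The qlin compiler proves that some of its rewrites never add to this time. It does not bound the distance to the best program, and it leaves a latency theorem for its fast path open. We give a compilation that competes with all programs that execute the same operations. Let $\tau$ be the time of one decision, and let $\varepsilon$ be its share of one feedforward round. On an outcome of probability $p$, our program takes at most $1+\varepsilon$ times as long as the best program for that outcome, plus $\tau\log_2(1/p)$. For the QICK controller in qlin's cost model, $\varepsilon<0.03$. The coefficient of the second term is optimal, and for the start times of operations the first term is optimal up to a constant factor in $\varepsilon$. When different outcomes execute different operations, the expected latency is within a factor $2+\varepsilon$ of the optimum. The compiled program has at most one path per outcome. For programs with one-qubit corrections, we also give a fast path of near-linear size with a latency bound. The proofs are on paper, and we report no experiment.

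## 1 Introduction

Feedforward makes a quantum program wait three times: for a measurement, for the delivery of its bit, and for a decision. In the starting cost model of Malarchick [1], the first two take $t_\mathrm{meas}=800$ ns and $t_\mathrm{ff}=600$ ns. A decision takes $\tau=14$ ns on QubiC 2.0 and 42 ns on QICK. Decisions are serial, so a long list of them is expensive. A decision that waits for a late bit also holds up all later decisions.

Most passes for dynamic circuits try to delete branches [2, 3]. The qlin compiler [1] works on the branches that remain. With a serial controller, it proves that hoisting or merging a single operation cannot delay the program. Its largest gains come from a different pass, a fast path for likely outcomes, which has no latency theorem. Moreover, a rewrite that is no slower than its input can still be far from the best program.

This paper compares the compiled program with every equivalent program, on every outcome. The construction has two parts. First, a *plan* starts an operation soon after the measured bits make it certain. Second, a prefix code tells the controller which operations the plan releases next. The code lengths add up along a run to the surprisal of that run, and so the number of branches in the source drops out of the bound. Write
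$$\lambda=t_\mathrm{meas}+t_\mathrm{ff}+\tau,\qquad \varepsilon=\tau/\lambda .$$
Logarithms are to base 2.

**Contributions.**

1. A normal form that never delays a program and is optimal, on all outcomes at once, among the programs with the same order of decisions. This class contains all results of qlin's moves of single operations (Section 4).
2. A fast path $P^*$ with
$$T(P^*,R)\le(1+\varepsilon)\,T(Q,R)+\tau\log\frac1{p(R)}$$
for all equivalent programs $Q$ and all outcome records $R$, where $T$ is the latency. With a jump table the second term disappears (Section 5).
3. Lower bounds for both terms. They also show that, on some programs, a fast path that never delays can gain almost nothing (Section 6).
4. A fast path of size $O(|P|\log n)$ for programs with $n$ branches that hold one-qubit gates. It needs only one probability per branch (Section 7).

Two tags mark the evidence. A [proved] statement has a full proof in this paper, and a [hand-derived] number is a calculation in the cost model. Appendix A collects the claims.

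The gap to qlin is unbounded. On a program with ten qubits and five feedforward rounds, its normal form and all of its fast paths take at least 57,680 ns, while $P^*$ takes less than 8,200 ns in expectation [hand-derived] (Section 8).

## 2 Overview

Figure 1 (left) runs two rounds of active reset on each of two qubits. We follow the record in which all bits are 0, at the QICK cost, where $\lambda=1442$ ns.

```
measure q0 -> a1          measure q0 -> a1
if a1 { x q0 }            measure q1 -> b1
measure q0 -> a2          if !a1 & !b1 {
if a2 { x q0 }              measure q0 -> a2
measure q1 -> b1            measure q1 -> b2
if b1 { x q1 }              if !a2 & !b2 { }
measure q1 -> b2            else { ... }
if b2 { x q1 }            } else { ... }
```
*Figure 1. Left: the source. Right: the likely path of $P^*$ when the bits are independent and each is 1 with probability 0.05.*

**Step 1: the source and qlin.** The bit `b1` arrives at 1400 ns, but its branch stands behind the branch on `a2`. The source therefore ends at 4368 ns. No hoist or merge applies. The qlin fast path nests the remaining program inside each switch, and it ends at $4\lambda=5768$ ns.

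**Step 2: the plan.** The first measurement of each qubit happens on all records, so both start at time 0. Their bits arrive together, and they determine the corrections and the second measurements. The plan releases these in one step.

**Step 3: the code.** That step has four possible contents. The likely one has probability $0.9025$ and gets a code word of length one, which is one `if`. The program ends at $2\lambda=2884$ ns.

**Step 4: why nothing is faster.** An equivalent program cannot start the second measurement of `q0` until it has decided a branch on `a1`, because an `x` may have to come first. It cannot end until it has decided a branch on `a2`. So it needs $2\lambda$. Lemma 2 is the general form of this argument.

## 3 Programs and Semantics

### 3.1 Programs and histories

We use the loop-free part of the language of [1]. A *leaf* is a gate, a reset, or `measure q -> b`. A *branch* is an `if` or a `switch`, and its *answer* is the arm that it takes. Branches can nest. We assume that in any run a bit is written at most once and is read only after it is written. A bounded loop fits this form when it is unrolled with fresh bits.

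A *record* $R\in\{0,1\}^B$ fixes the result of the measurement into each bit of $B$. It selects a run of the program. The *history* $h(R)$ lists, for each qubit, the leaves of this run that touch the qubit. We identify an executed leaf by its text and its occurrence number. Its *predecessors* are the leaves just before it on its qubits.

**Definition (equivalence).** $Q\equiv P$ if the two programs have the same history on every record.

Two runs have the same history exactly when they differ by exchanges of adjacent leaves on disjoint qubits [4]. The fold, hoist, merge, and fast-path rules of [1] keep the executed leaves and make only such exchanges. Their outputs are therefore equivalent to their inputs.

**Lemma 1 (soundness).** Started with all bits at 0, equivalent programs map each quantum input to the same classical-quantum state. [proved]

*Proof.* Let $W(R)$ be the bits written on $R$. Let $\Phi_R$ be the composition of the executed leaves, where a measurement into $b$ acts as the projection on $R(b)$. A run with given measurement results corresponds to $2^{|B|-|W(R)|}$ records. So the output is the sum over $R$ of $2^{|W(R)|-|B|}\,\Phi_R(\rho)$, placed at the assignment that equals $R$ on $W(R)$ and 0 elsewhere. Maps on disjoint qubits commute. Each term therefore depends only on $R$ and $h(R)$. ∎

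A *condition bit* is a bit that occurs in some branch of $P$. The *outcome* of $R$ is its restriction to the condition bits that $P$ writes on $R$. The outcome determines the run of $P$. A *prior* $p$ is a positive distribution on the $N$ outcomes, and $p(R)$ is the prior of the outcome of $R$.

### 3.2 Replay latency

We work in the block model of [1], in which that paper's gains arise. The replay follows the run in program order. It keeps a ready time per qubit and a controller clock, all 0 at the start.

- A leaf starts at the largest ready time of its qubits and sets these times to its finish time.
- The bit of a measurement *arrives* $t_\mathrm{ff}$ after the measurement finishes.
- An `if` is *decided* at $\tau+\max(\text{clock},\ \text{arrivals of its bits})$. The clock moves to this time. Each qubit that occurs in either arm is *stalled*: its ready time is raised to at least this time.
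- A `switch` behaves in the same way. It costs $\tau$ with a jump table, and $\tau$ per binary decision without one.

In [1] an operation also waits for the bits of the enclosing conditions. Here the stall already enforces this. That paper describes the serial controller in words, and our rules reproduce the latencies 2372, 1972, and 1772 ns of its overview example.

Write $s_Q(e)$ for the start time of leaf $e$ in program $Q$ on the record at hand, and $d_e$ for its duration. We append to every program a virtual leaf `end`, of duration 0, on all qubits. The latency is $T(Q,R)=s_Q(\texttt{end})$. In the definition of $\lambda$, $t_\mathrm{meas}$ is the shortest duration of a measurement, and we assume $\lambda>0$.

### 3.3 What a controller can know

A *prefix* of a history is a set of its leaves that is closed under predecessors. It is a *common prefix* of several histories if, on each qubit, its list of leaves begins the list of each of them. A union of common prefixes is a common prefix. So a nonempty set $S$ of records has a largest common prefix $F(S)$, the leaves that $S$ *forces*. If $S$ shrinks, $F(S)$ can only grow.

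**Lemma 2 (causality).** Let $Q\equiv P$, and fix a record $R$ and a time $s$. Let $S$ be the set of records on which the branches that $Q$ decides by time $s$ on $R$ have the same answers as on $R$. Then every leaf that starts by time $s$ is in $F(S)$. The set $S$ contains all records that agree with $R$ on the bits whose measurements finish by $s-t_\mathrm{ff}-\tau$. [proved]

*Proof.* The branches decided by time $s$ are an initial segment of the branches of the run. They read only bits that arrive by $s-\tau$. Induction along this segment gives the last claim.

Let $R'\in S$. If the segment contains all branches of the run, then $h(R')=h(R)$. Otherwise both runs execute the same leaves up to the first branch outside the segment. From there, both execute the same list of operations: this branch, the remainder of its block, and the remainders of the enclosing blocks. On $R$, all branches in this list are decided after $s$.

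Fix a qubit $q$. Let $y_q$ consist of the leaves on $q$ executed so far, followed by the top-level leaves on $q$ in the list, up to the first branch in the list that contains $q$. Then $y_q$ begins the list of $q$ in both $h(R)$ and $h(R')$. That branch stalls $q$ beyond $s$, so on $R$ no leaf on $q$ after $y_q$ starts by time $s$. The leaves that start by time $s$ are closed under predecessors, and so they form a common prefix. ∎

## 4 The Eager Normal Form and a Latency Theorem

Call an executed branch *idle* if the earlier answers determine its answer. The *decision order* of a program on $R$ is the list of tests of its other executed branches. Folding a constant condition keeps the decision order, and so does hoisting or merging a leaf.

Let $S_i$ be the set of records with given answers to the first $i$ non-idle branches of $P$. The *eager normal form* $P^\circ$ is a tree. It executes $F(S_0)$ and then makes the first non-idle test of $P$. In each arm it executes $F(S_1)\setminus F(S_0)$ and makes the next non-idle test, and so on. Leaves are always listed after their predecessors.

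**Theorem 3 (optimal for a fixed decision order).** $P^\circ\equiv P$. If $Q\equiv P$ has the decision order of $P$ on all records, then $s_{P^\circ}(e)\le s_Q(e)$ for all records and all leaves $e$. [proved]

*Proof.* The leaves that $P$ executes before non-idle branch $i+1$ are the same on all of $S_i$. They lie in $F(S_i)$, so $P^\circ$ has written the bits of this branch when it reads them. After the last test, all remaining records have the same history, and $P^\circ$ completes it.

We show by induction along the replay of $P^\circ$ that no decision and no leaf is later than in $Q$. Test $i$ waits for test $i-1$ and for its bits, and it waits for these in $Q$ too.

Now let $e$ be a leaf at depth $i$, so that $i$ is the least index with $e\in F(S_i)$. By Lemma 2, $Q$ has decided at least $i$ non-idle branches by time $s_Q(e)$. In $P^\circ$, the leaf starts once test $i$ is decided and its predecessors have finished. By induction, all of this happens by $s_Q(e)$. ∎

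Thus $P^\circ$ never delays $P$. It is also no later than any program that the block-model theorem of [1] can produce from $P$. What remains is to choose the decisions.

## 5 The Coded Fast Path: Dispatch by Surprisal

### 5.1 The plan

The plan for a record $R$ proceeds in *ticks*. After tick $k$ it has a set $V_k$ of visible bits, a prefix $F_k$ of released leaves, and a release time $r_k$. It begins with $V_0=\emptyset$, $r_0=0$, and $F_0=F(\{0,1\}^B)$.

A leaf $e$ that is first released at tick $k$ gets the planned start
$$v(e)=\max\Big(r_k,\ \max_{f\text{ predecessor of }e}\big(v(f)+d_f\big)\Big).$$
A released measurement $m$ has the planned arrival $a_m=v(m)+d_m+t_\mathrm{ff}$. Its bit is *pending* until it is visible. While $\texttt{end}\notin F_{k-1}$, tick $k$ sets
$$\begin{aligned}
\theta_k&=\max(r_{k-1},\ \text{earliest planned arrival of a pending bit}),\\
V_k&=V_{k-1}\cup\{\text{pending bits with planned arrival}\le\theta_k\},\\
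F_k&=F(\{R':R'=R\text{ on }V_k\}),\qquad r_k=\theta_k+\tau .
\end{aligned}$$

A pending bit always exists. Otherwise, let $e$ be the first leaf of the run of $P$ outside $F_{k-1}$. All bits written before $e$ are in $V_{k-1}$. So $P$ runs in the same way, up to and including $e$, on all records that agree with $R$ on $V_{k-1}$. This puts $e$ in $F_{k-1}$, a contradiction. Each tick makes a new bit visible, so the plan releases all of $h(R)$ in at most $|B|$ ticks.

**Lemma 4 (the plan is nearly optimal).** For all $Q\equiv P$, all records, and all leaves, $v(e)\le(1+\varepsilon)s_Q(e)$. [proved]

*Proof.* Let $m$ be a measurement that is released at tick $j$, so $r_j\le a_m$. Let $k(m)$ be the tick at which its bit becomes visible, or the last tick if it never does. We claim that
$$r_{k(m)}\le a_m+2\tau. \tag{1}$$
This is clear if $k(m)=j$. Otherwise put $k=k(m)$. The bit is pending at tick $k$, so $\theta_k\le\max(r_{k-1},a_m)$. Either $k-1=j$, or the bit stayed invisible at tick $k-1$ and so $\theta_{k-1}<a_m$. In both cases $r_{k-1}\le a_m+\tau$, and (1) follows.

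Now use induction on $s=s_Q(e)$, with ties broken by the order of the run of $Q$. Let $M$ be the set of measurements that finish in $Q$ by $s-t_\mathrm{ff}-\tau$. They start before $s$, since $\lambda>0$. By Lemma 2, the values of their bits force $e$. So $e$ is released by tick $\max_{m\in M}k(m)$, or at tick 0 if $M$ is empty. For $m\in M$, the bound (1), the induction hypothesis, and $\tau\le\varepsilon(d_m+t_\mathrm{ff}+\tau)$ give
$$r_{k(m)}\le(1+\varepsilon)s_Q(m)+d_m+t_\mathrm{ff}+2\tau\le(1+\varepsilon)\big(s_Q(m)+d_m+t_\mathrm{ff}+\tau\big)\le(1+\varepsilon)s .$$
For a predecessor $f$, induction gives $v(f)+d_f\le(1+\varepsilon)(s_Q(f)+d_f)\le(1+\varepsilon)s$. ∎

### 5.2 From the plan to a program

The plan lets the controller learn any amount in one tick. A program must spell this out in decisions. We use three classical facts about a distribution $\pi$ on finitely many values.

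- Some binary decision tree identifies each value $y$ at depth at most $\lceil\log 1/\pi(y)\rceil$ [5].
- If the values are integers, some tree of threshold comparisons does so at depth at most $\lceil\log 1/\pi(y)\rceil+1$ [6].
- In any binary tree that identifies the values, the depths satisfy Kraft's inequality $\sum_y2^{-D(y)}\le1$, and the mean depth is at least the entropy of $\pi$ [5].

The prefixes $F_0,\dots,F_{k-1}$ determine the planned times so far, and hence $\theta_k$ and $V_k$. Given them, $F_k$ is a function of the condition bits in $V_k$, because no other bit affects a history. By induction, the whole *release sequence* $F_0,F_1,\dots$ is a function of the outcome. Let $\pi_k$ be the prior probability of $F_k$ given $F_0,\dots,F_{k-1}$, and put
$$I(R)=\sum_k\log\frac1{\pi_k}.$$
The product of the $\pi_k$ is the probability of the release sequence. Therefore $I(R)\le\log 1/p(R)$.

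The program $P^*$ executes $F_0$. At tick $k$ it identifies $F_k$ with the first kind of tree, written as nested `if`s on the bits in $V_k$. If only one value is possible, the tree is empty. At each tip of the tree it executes $F_k\setminus F_{k-1}$ and continues with tick $k+1$.

### 5.3 The latency theorem

**Theorem 5 (latency of the coded fast path).** For every program $P$ and prior $p$, we have $P^*\equiv P$. For all $Q\equiv P$, all records $R$, and all leaves $e$, including `end`,
$$s_{P^*}(e)\le(1+\varepsilon)\,s_Q(e)+\tau I(R)\le(1+\varepsilon)\,s_Q(e)+\tau\log\frac1{p(R)} .$$
There are two variants.

(a) If each condition must compare one word of bits with a constant, the bound holds with the last term $2\tau\log 1/p(R)$.

(b) With a jump table, the bound holds without the last term.

Each of these programs has at most $N$ paths and can be computed in time polynomial in $N$ and $|P|$. [proved]

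*Proof.* On $R$, the program executes the leaves of $h(R)$, each after its predecessors. At tick $k$ it reads only bits measured in $F_{k-1}$. So it is a valid program and is equivalent to $P$.

Let $\ell_k$ be the number of decisions at tick $k$ on $R$, and define the *lag*
$$g_k=\tau\sum_{i\le k}\max(\ell_i-1,0).$$
We claim that after tick $k$ the clock is at most $r_k+g_k$, and that each $e\in F_k$ starts by $v(e)+g_k$. This holds for $k=0$.

At tick $k$, the visible bits have planned arrivals at most $\theta_k$. By induction they arrive by $\theta_k+g_{k-1}$. The clock is at most $r_{k-1}+g_{k-1}\le\theta_k+g_{k-1}$. So the $\ell_k$ decisions end by
$$\theta_k+g_{k-1}+\ell_k\tau\le r_k+g_k .$$
No stall so far goes beyond this time. A new leaf waits only for stalls and for its predecessors, so it starts by $v(e)+g_k$. This proves the claim.

Since $\ell_k\le\lceil\log1/\pi_k\rceil$, we have $\max(\ell_k-1,0)\le\log1/\pi_k$. The final lag is at most $\tau I(R)$, and Lemma 4 gives the bound.

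For the variants, tick $k$ identifies the word of newly visible condition bits instead of $F_k$. These words determine the release sequence and are functions of the outcome. The product of their conditional probabilities $\pi_k$ is again at least $p(R)$.

For (b), one `switch` identifies the word, so the lag is 0. For (a), first test for equality with the word of probability above $1/2$, if there is one. Then use a threshold tree on the remaining words, with their conditional distribution. A word with $\pi_k>1/2$ adds no lag. Any other word has $\ell_k\le\lceil\log1/\pi_k\rceil+1$, because excluding a majority word at least doubles its probability. Then
$$\ell_k-1<\log(1/\pi_k)+1\le2\log(1/\pi_k).$$

Finally, each outcome follows one path, and a path has at most $|P|$ leaves and $|B|$ ticks. To compute $F(S)$ from the histories of the outcomes in $S$, repeatedly take a leaf that comes next on all of its qubits in all of these histories. Each condition is a disjunction of at most $N$ patterns. ∎

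The competitor $Q$ may be chosen after the record. It may use a jump table even when $P^*$ does not. For $\tau=0$, the single program $P^*$ is exactly optimal on all records.

**Rare outcomes.** Suppose that $P$ has $m$ condition bits. Uniform records give each outcome probability at least $2^{-m}$. Averaging this prior with $p$ bounds the last term by $\tau\big(1+\min(m,\log1/p(R))\big)$. So a poor profile costs at most $m+1$ decisions.

### 5.4 Expected cost

**Corollary 6.** Let $p$ be the true distribution of the outcomes, with entropy $H$. For all $Q\equiv P$,
$$\mathbb E\,T(P^*)\le(1+\varepsilon)\,\mathbb E\,T(Q)+\tau H .$$
Suppose also that the history determines the release sequence, which holds when different outcomes have different histories. Then, for all $Q\equiv P$ with binary decisions,
$$\mathbb E\,T(P^*)\le(2+\varepsilon)\,\mathbb E\,T(Q).$$
[proved]

*Proof.* The mean of $I$ is the entropy of the release sequence, which is at most $H$. This gives the first bound.

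For the second, delete the branches of $Q$ that contain no leaf, which delays nothing. The last decision of a run now stalls a qubit. So $T(Q,R)\ge\tau D(R)$, where $D(R)$ is the number of decisions. The answers of $Q$ determine the history and hence the release sequence. Therefore $\mathbb E D\ge\mathbb E I$, and $\tau\,\mathbb EI\le\mathbb E\,T(Q)$. ∎

Teleportation meets the hypothesis. So does a lookup decoder that gives different syndromes different corrections. If some outcomes have probability 0, mixing in a positive prior with weight $\eta$ adds at most $\tau\log\frac1{1-\eta}$ to both bounds.

## 6 Why Both Terms Are Needed

In this section $\tau>0$, and all measurements take $t_\mathrm{meas}$.

### 6.1 The surprisal term

Let $P_m$ measure $q_1,\dots,q_m$ into $c_1,\dots,c_m$ and then run `if c_i { x q_i }` for each $i$. Let $d$ be the duration of `x`. For any one record, an equivalent program can test for that record first and end by $\lambda+d$. So Theorem 5 gives
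$$T(P_m^*,R)\le\lambda+\tau+(1+\varepsilon)d+\tau\log\frac1{p(R)} .$$

**Theorem 7.** Let $Q\equiv P_m$ have binary decisions.

(a) For every prior, some record has $T(Q,R)\ge\lambda-\tau+\tau\log1/p(R)$.

(b) If $d<\tau$ and $Q$ is no slower than $P_m$ on every record, then $Q$ gains at most $d$ on every record.

[proved]

*Proof.* Delete the branches that contain no leaf. Let $D(R)$ count the decisions from the first one that reads a bit. That decision ends at $\lambda$ or later, so
$$T(Q,R)\ge\lambda+(D(R)-1)\tau .$$
The $2^m$ histories are distinct, so $\sum_R2^{-D(R)}\le1$. Hence some record has $2^{-D(R)}\le p(R)$, which proves (a).

For (b), note that $T(P_m,R)\le\lambda+(m-1)\tau+d$. Since $d<\tau$, the hypothesis forces $D(R)\le m$ on all records. Kraft's inequality then forces $D(R)=m$ on all records. So $T(Q,R)\ge\lambda+(m-1)\tau\ge T(P_m,R)-d$. ∎

With the uniform prior and large $m$, part (a) shows that the coefficient $\tau$ cannot be lowered. Part (b) applies at the QICK cost, where $d=32$ ns. A fast path for $P_m$ that never delays can save at most 32 ns, although $P^*_m$ saves $(m-1)\tau$ on an all-zero record of probability at least $1/2$. A useful latency theorem for a fast path must therefore allow some records to be slower.

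### 6.2 The factor $1+\varepsilon$

**Theorem 8.** Let $t_\mathrm{meas}$ and $t_\mathrm{ff}$ be multiples of $\tau/2$, and let `w` be a gate of duration $\tau/2$. For every $K\ge1$ there is a program $P$ with the following property. For every $Q\equiv P$, there are a leaf $e$ and a program $Q'\equiv P$ such that, on the all-zero record,
$$s_{Q'}(e)\ge K\lambda\qquad\text{and}\qquad s_Q(e)\ge\Big(1+\frac{\varepsilon}{12}\Big)s_{Q'}(e).$$
[proved]

The prior can give this record probability $1/2$ while $K$ grows. So no function of the surprisal can replace the factor.

*Proof.* A string $x\in\{0,1\}^K$ defines a *chain* on one qubit. Round $j$ applies `w` if $x_j=1$, measures into a fresh bit, and applies `x` if this bit is 1. A `z` gate ends the chain. The program consists of $n=\lceil28\lambda/\tau\rceil$ chains on different qubits. A program $Q'$ that lists chain $x$ first starts its `z` at
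$$\Lambda_x=K\lambda+\tfrac\tau2\sum_jx_j\le K(\lambda+\tfrac\tau2)\le\tfrac32K\lambda .$$

Take any $Q\equiv P$. Let $\mathcal D$ be the set of times, up to $K(\lambda+\tau)$, at which it decides a branch on the all-zero record. These times are multiples of $\tau/2$ and are at least $\tau$ apart. There are at most $2^{2K(\lambda/\tau+1)+1}\le2^{5K\lambda/\tau}$ such sets.

For a chain $x$, put $y_0=0$ and $u_j=y_{j-1}+x_j\tau/2+\lambda$. Let $y_j$ be the least element of $\mathcal D$ that is at least $u_j$, or $\infty$ if there is none. Flipping the bit of round $j$ changes the next leaf on the qubit. By Lemma 2, that leaf cannot start until a branch that reads this bit is decided. By induction on $j$, the `z` starts no earlier than $\min(y_K,\,K(\lambda+\tau))$.

Call round $j$ *late* if $u_j\notin\mathcal D$. Then $y_j\ge u_j+\tau/2$. If at least $K/4$ rounds are late, the `z` starts no earlier than
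$$\Lambda_x+K\tau/8\ge(1+\varepsilon/12)\Lambda_x .$$

It remains to choose chains so that every $\mathcal D$ makes one of them this late. Choose the strings independently and uniformly, and fix $\mathcal D$. The two possible values of $u_j$ differ by $\tau/2$, so at most one is in $\mathcal D$. Given the earlier rounds, round $j$ is thus late with probability at least $1/2$. The number of late rounds dominates a binomial variable with parameters $K$ and $1/2$. By Hoeffding's inequality [7], it is below $K/4$ with probability at most $e^{-K/8}$. This happens for all $n$ chains with probability at most $e^{-nK/8}$. Since $2^{5K\lambda/\tau}e^{-nK/8}<1$, some choice of strings works for all $\mathcal D$. ∎

## 7 A Fast Path of Near-Linear Size

The number of outcomes can be exponential. This section avoids enumerating them. Let $\tau>0$.

### 7.1 Flat programs

A program is *flat* if each of its branches is a top-level `if` that reads at least one bit and has only one-qubit gates in its arms. Lookup decoders with Pauli corrections, teleportation, and the semiclassical Fourier transform have this form.

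For each of the $n$ branches, call one arm *hot* and the other *cold*. Let $\mu_j\in(0,1]$ be an estimate of the probability of cold arm $j$, and let $\mu=\sum_j\mu_j$. Let $\delta_j$ be the largest total duration that an arm of branch $j$ puts on one qubit.

Write $o\to o'$ if the top-level operation $o$ precedes $o'$, and either they share a qubit or $o'$ reads a bit that $o$ writes. The *dataflow replay* has no controller clock. It decides a branch at the later of two times: $\tau$ after its bits arrive, and the last decision of a branch that reaches it through $\to$. Call its latency $T_\infty(P,R)$.

This replay does not charge for the number of branches. By induction along $\to$, every reordering $Q$ of $P$ that respects $\to$ has $T(Q,R)\ge T_\infty(P,R)$.

### 7.2 Levels and guards

We assign *levels* in program order, together with a planned replay. The planned replay takes all hot arms and decides a branch of level $k$ at time $k\tau$. The level of an operation is the least integer $k\ge0$ with two properties:

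- It is at least the level of each $\to$-predecessor.
- If the operation is a branch, its bits have planned arrivals at most $(k-1)\tau$.

By induction, a top-level leaf of level $k$ has planned start at least $k\tau$. Indeed, for $k\ge1$ it shares a qubit with an earlier operation of level $k$, after which this qubit is ready no earlier than $k\tau$. It follows that a branch reads only bits from lower levels. Sort the program stably by level. This respects $\to$ and leaves the planned times unchanged.

Level 0 contains only leaves. Any other nonempty level splits into *segments*, each a branch followed by leaves. Within a level, give segment $j$ the point
$$x_j=\sum_{i<j}\mu_i+\mu_j/2 ,$$
where the sum runs over that level. Group the points by unit intervals $[a,a+1)$. Bisect each interval repeatedly, and skip the bisections that leave one half empty. This gives one binary tree per occupied interval, with the segments as its tips.

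All other points are more than $\mu_j/2$ away from $x_j$. So segment $j$ has at most $\lceil\log1/\mu_j\rceil+1$ ancestors.

The code $G(v)$ of a tip is its segment. The code of an inner node with children $v_0,v_1$ is

```
if (some branch under v is cold) { G(v0); G(v1) }
else { the segments under v, each branch replaced by its hot arm }
```

The program $P^\dagger$ runs level 0 and then the trees of all levels in order.

**Theorem 9 (compact fast path).** For a flat program $P$, the program $P^\dagger$ is equivalent to $P$, can be computed in polynomial time, and has size $O(|P|\log(4/\min_j\mu_j))$. On every record,
$$T(P^\dagger,R)\le(1+\varepsilon)\,T_\infty(P,R)+\tau\mu+\sum_{j\text{ cold on }R}\Big(2\tau\log\frac1{\mu_j}+4\tau+(2+\varepsilon)\delta_j\Big).$$
[proved]

*Proof.* A guard reads bits from lower levels and skips only tests whose answers are hot. So $P^\dagger$ executes the leaves of the sorted program. A segment and its condition are copied once per ancestor, which gives the size. We bound the latency in three steps.

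*The plan against the dataflow replay.* With all arms hot, each planned time is at most $1+\varepsilon$ times the corresponding dataflow time. We use induction in program order. The step for a leaf is immediate. A branch of level $k$ has two cases. If it inherits its level from a predecessor, then a branch of level $k$ reaches it through $\to$, and the claim follows from the claim for that branch. Otherwise $k\tau<a+2\tau$, where $a$ is the planned arrival of one of its bits. The chain of inequalities in the proof of Lemma 4 then applies.

*Hot arms against the record.* An arm of branch $j$ adds between 0 and $\delta_j$ to the ready time of each of its qubits. All replay steps are monotone, and delaying their inputs by $\delta$ delays their outputs by at most $\delta$. So the dataflow latency with all arms hot is at most $T_\infty(P,R)+\sum_{j\text{ cold}}\delta_j$.

*The program against the plan.* Let $n_k$ be the number of decisions at level $k$. Put $g_0=0$ and
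$$g_k=g_{k-1}+\tau\max(n_k-1,0)+\sum_{j\text{ cold at level }k}\delta_j .$$
We claim that after level $k$ the clock is at most $k\tau+g_k$, and that ready times and arrivals exceed the plan by at most $g_k$.

By induction, the clock and the bits that level $k$ reads are ready by $(k-1)\tau+g_{k-1}$. Its decisions therefore end by $k\tau+g_{k-1}+\tau\max(n_k-1,0)$. They stall only qubits of operations at level $k$. Stalling all these qubits until $k\tau$ at the start of the level would not change the plan, because each such operation is decided at $k\tau$ or starts no earlier. Cold arms add at most their $\delta_j$. The claim follows.

A level of total weight $\mu^{(k)}$ has fewer than $\mu^{(k)}+1$ trees. Each root costs one decision, and each inner node above a cold branch costs two more. Hence
$$n_k-1\le\mu^{(k)}+2\sum_{j\text{ cold at level }k}\big(\log(1/\mu_j)+2\big).$$
Summing over the levels and combining the three steps gives the bound. ∎

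Raising every weight to at least $1/n$ adds at most 1 to $\mu$ and gives size $O(|P|\log n)$ for $n\ge2$. If the $\mu_j$ are the true probabilities, the additive terms have mean
$$\sum_j\mu_j\big(2\tau\log(1/\mu_j)+5\tau+(2+\varepsilon)\delta_j\big).$$
This needs no independence between the branches.

## 8 Evaluation

We answer four questions by calculation. All numbers are [hand-derived], with $t_\mathrm{meas}=800$ ns, $t_\mathrm{ff}=600$ ns, 32 ns per one-qubit gate, and the decision times of [1]. Write $H_2$ for binary entropy, so that $H_2(0.05)<0.2865$.

**RQ1: how large is $\varepsilon$?** It is below 0.01 for QubiC and below 0.03 for QICK. At the 3.45 μs per branch that [1] estimates for an IBM device, it is about 0.71. The rest of this section uses the QICK cost.

**RQ2: can the qlin fast path delay a program?** Yes, by a large factor. Take $k$ qubits, and write `measure q -> c; if c { x q }` for each in turn. On the all-zero record the source takes $\lambda+(k-1)\tau$. The fast path puts each measurement inside the previous switch and takes $k\lambda$. For $k=10$, the two times are 1820 ns and 14,420 ns.

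**RQ3: how far is qlin from the optimum?** Give each of the $k$ qubits $K$ such rounds, written qubit after qubit. The normal form of qlin changes nothing, and its fast paths test the bits in the same order. Successive tests on one qubit are at least $\lambda$ apart. So all these programs take at least $k(K-1)\lambda$ on every record.

A program tuned to one record tests a whole round at once and ends by $K(\lambda+32\text{ ns})$. If the bits are independent and each is 1 with probability $\eta$, Theorem 5 gives
$$\mathbb E\,T(P^*)\le(1+\varepsilon)K(\lambda+32\text{ ns})+\tau kKH_2(\eta).$$
For $k=10$, $K=5$, and $\eta=0.05$, this is below 8,200 ns, against at least 57,680 ns. With $K\ge2$ and $\eta=1/k^2$, the ratio grows linearly in $k$.

**RQ4: what changes for lookup decoders?** Take a repetition code of distance $d$ with independent errors of probability 0.05, and let its syndrome bits arrive together. The decoder is then a single tick, and the syndrome entropy is at most $dH_2(0.05)$. Table 1 gives the mean number of decisions.

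| distance | chain of `if`s | qlin, tree dispatch | $P^*$ | $P^*$, comparisons only |
|---|---|---|---|---|
| 7 | 63 | 6 | < 3.01 | < 4.01 |
| 9 | 255 | 8 | < 3.58 | < 4.58 |
| 11 | 1023 | 10 | < 4.16 | < 5.16 |

*Table 1. Mean decisions per decoding. For a single tick, the last two columns are the classical bounds $H+1$ and $H+2$.*

## 9 Related Work

**Classical control in dynamic circuits.** The closest work is qlin [1], from which we take the language, the cost model, and the problem. Its proofs are mechanized and cover loops and reused bits. Ours are not mechanized and do not cover reused bits. Table 2 compares the guarantees.

Constant propagation and symbolic simulation remove branches [2, 3], and they can run before our construction. MCMit adds a branch instruction that reduces up to 32 masked bits by AND, OR, XOR, or majority [8]. DynaMAP predicts branches to save routing gates, and lists feedforward overhead as future work [9]. We know of no earlier bound against all equivalent programs on a serial controller.

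| construction | compared with | guarantee per record |
|---|---|---|
| qlin, moves of leaves [1] | its input | never later |
| qlin, fast path [1] | none | none |
| $P^\circ$ | same decision order | never later |
| $P^*$ | all equivalent programs | factor $1+\varepsilon$, plus $\tau\log1/p$ |
| $P^\dagger$, flat programs | all reorderings | factor $1+\varepsilon$, plus $\tau\mu$ and a cost per cold branch |

*Table 2. Latency guarantees with a serial controller.*

**Scheduling across branches.** Scheduling each path as early as possible is an old idea in hardware synthesis [10]. Programs that are optimal on all paths have been studied in loop parallelization [11]. Theorem 3 applies this idea to the block model, with histories from trace theory [4]. Corollary 6 has the shape of Graham's bound, critical path plus work [12]. Here the work is an entropy and not a count of tasks, and the critical path depends on what the controller can know.

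**Coding and decision trees.** The trees within one tick are those of Shannon and of Gilbert and Moore [5, 6]. Baer optimizes such trees for branch costs [13]. Dagan et al. show that comparisons and equality tests achieve mean depth at most $H+1$ [14]. These results concern a value that is available at the start. In Theorem 5, bits arrive over time, the answers release the measurements that produce later bits, and the cost is a start time.

**Common case and fallback.** Trace scheduling optimizes a likely path [15]. Control critical-path reduction [16] and condition merging [17] bypass several rare branches with one test. The guards of Section 7 apply this idea recursively, as in group testing with prior probabilities [18]. We add the levels and the latency bound.

## 10 Limitations: Where the Bounds Do Not Reach

**Equivalence.** Competitors must execute the same leaves. The Pauli sink and the defer rule of [1] change the gates and can beat our bounds. Our theorems apply to the outputs of those passes, but they do not choose among them.

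**Size.** The programs $P^\circ$ and $P^*$ can be exponential in the source, as a full switch can. The program $P^\dagger$ is small, but it needs a flat source and competes only with reorderings. A small program with the guarantee of Theorem 5 remains open.

**The model.** As in [1], any Boolean condition costs one decision. Theorem 5(a) removes this assumption for $P^*$, but the guards of $P^\dagger$ rely on it. A decision does not wait for the qubits in its arms, so we do not cover controllers that treat a branch as a barrier. We also do not treat the ideal model of [1], in which an untaken branch holds back no later gate.

**Tightness.** Theorem 8 concerns the start of some leaf, not the total latency. We do not know whether the factor $2+\varepsilon$ can be lowered in time polynomial in $N$ and $|P|$, or whether its hypothesis can be dropped.

**Evidence.** Nothing here has been implemented or run on a device.

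## 11 Conclusion

A serial controller costs little more than the information that it must learn. One compiled program comes within a factor $1+\varepsilon$ of the best equivalent program on every record, plus one decision per bit of surprisal. The surprisal term is necessary for the latency, and the factor is necessary for the start times of leaves. This gives a fast path with a latency theorem, and it explains why that theorem cannot promise to delay no record. Natural next steps are a compact construction for nested branches, a bound that also covers the sink and defer, and a mechanized proof.

## Use of Generative AI

An AI system produced the statements, the proofs, and the text. No proof assistant has checked them, and no code was run.

## A Claims ledger

| claim | statement | status |
|---|---|---|
| Lemma 1 | Equal histories give equal semantics | proved |
| Lemma 2 | A leaf starts only when the decided answers force it | proved |
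| Theorem 3 | $P^\circ$ is optimal for the decision order of $P$ | proved |
| Lemma 4, Theorem 5 | Factor $1+\varepsilon$ plus $\tau\log1/p$, against all equivalent programs | proved |
| Corollary 6 | Factor $2+\varepsilon$ in expectation | proved for binary decisions, when the history determines the release sequence |
| Theorem 7 | The surprisal term is necessary, and never delaying can exclude any gain beyond one gate | proved for binary decisions |
| Theorem 8 | A factor $1+\varepsilon/12$ is necessary | proved for start times of leaves |
| Theorem 9 | Near-linear size with a latency bound | proved for flat programs |
| Section 8 | Comparisons with qlin | hand-derived in the block model |
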